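\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\m}{\mathbf{m}}

\title{Generic regular points are attracted by sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $C^1$-generic diffeomorphism in any dimension, we prove that a Baire generic point has both time averages and Lyapunov exponents only when it lies in the basin of a sink. No tameness or domination is assumed. This proves a conjecture of Abdenur, Bonatti and Crovisier for points that have exponents. We also obtain the conjecture itself outside the basins of one kind of aperiodic class, which we cannot exclude.
\end{abstract}

\section{Introduction}

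The theorems of Birkhoff and Oseledets provide time averages and Lyapunov exponents at almost every point, for any invariant measure. They say nothing about a point which is typical in the sense of Baire. In the basin of a sink both kinds of limit exist. In the basin of a non trivial hyperbolic attractor a generic point has no time averages, because it follows different periodic orbits for longer and longer times.

For a $C^1$-generic diffeomorphism, the $\omega$-limit set of a generic point is a Lyapunov stable chain recurrence class \cite{MP,BC}. If this class contains periodic orbits, the mechanism above is still available. However, there are generic diffeomorphisms with Lyapunov stable classes that contain no periodic orbit, and the classes built in \cite{BD} are uniquely ergodic. Every point attracted by such a class has time averages. The difficulty is to show that classes of this kind do not attract a non meager set.

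\subsection{Definitions and statement of results}

Throughout, $M$ is a closed connected manifold of dimension $d$ and $\Diff$ carries the $C^1$ topology. A point $x$ is \emph{Birkhoff regular} for $f$ if the measures
\[ e_n(f,x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)} \]
converge. It is \emph{Lyapunov regular} if the limits
\[ L_k(f,x)=\lim_{n\to+\infty}\frac1n\log\|\wedge^kDf^n(x)\|,\qquad 1\le k\le d, \]
exist. It is \emph{regular} if it has both properties. Only the forward orbit is involved.

We are concerned with the following conjecture, stated after Theorem 3.14 of \cite{ABC}.

\begin{conj}\label{conj}
For a generic $f\in\Diff$, a generic point outside the basins of the sinks is not Birkhoff regular.
\end{conj}

It is shown in \cite{ABC} that a generic point is irregular when the past and the future are considered together, and that the conjecture holds for tame diffeomorphisms. As noted there, the argument extends to diffeomorphisms far from tangencies by a theorem of Yang \cite{Y}. In both settings generic points converge to homoclinic classes. Finer results for isolated transitive sets are in \cite{ST}, general criteria for irregularity are in \cite{CV}, and Dirac measures with large basins are studied in \cite{S}. We know of no earlier result on the forward behavior of generic points that applies to all generic diffeomorphisms.

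Our main result is the following.

\begin{teo}\label{main}
There is a residual set $\mathcal R\subset\Diff$ and, for each $f\in\mathcal R$, a residual set $X_f\subset M$, such that a point of $X_f$ is regular if and only if it belongs to the basin of a sink.
\end{teo}

Most of the proof uses Birkhoff regularity alone. To state what it gives, recall that an invariant splitting $E\oplus F$ over a compact invariant set is \emph{dominated} if, for some $m\geq 1$, we have $\|Df^m|_{E(z)}\|\le\frac12\,\m(Df^m|_{F(z)})$ at every point. Here $\m(A)=\|A^{-1}\|^{-1}$. We allow $E=0$, but always take $F\neq0$. A chain recurrence class is \emph{aperiodic} if it contains no periodic point. We write $\lambda_1\ge\dots\ge\lambda_d$ for the Lyapunov exponents given by Oseledets' theorem.

\begin{teo}\label{birkhoff}
Let $f\in\mathcal R$, and let $x\in X_f$ lie in the basin of no sink. If $e_n(f,x)$ converges to a measure $\mu$, then:
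\begin{enumerate}
\item $\omega(x)$ is an aperiodic class, and $K=\operatorname{supp}\mu$ is its only minimal set;
\item for every dominated splitting $E\oplus F$ over $\omega(x)$, each ergodic measure on $K$ has a non positive exponent along $F$;
\item $\int\lambda_1\,d\mu>0$.
\end{enumerate}
\end{teo}

We do not prove Conjecture \ref{conj} in full. What remains is the situation described in Theorem \ref{birkhoff}: an aperiodic class with a single minimal set, whose last dominated bundle carries both positive and non positive exponents. By Theorem \ref{main}, generic points converging to such a class would still fail to be regular. The conjecture does follow in the next two settings, where tangencies and infinitely many classes are allowed.

\begin{cor}
Let $f\in\mathcal R$ and let $U$ be an open set with $f(\overline U)\subset U$. Suppose that $\bigcap_{n\ge0}f^n(U)$ has a dominated splitting $E\oplus F$, where $F$ is either uniformly expanding or one dimensional. Then no point of $X_f\cap U$ outside the basins of the sinks is Birkhoff regular.
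\end{cor}

\begin{proof}
A uniformly expanding $F$ contradicts item (2). If $\dim F=1$, the exponent along $F$ is $\lambda_1$, and items (2) and (3) contradict each other.
\end{proof}

\begin{cor}
Let $f\in\mathcal R$. A uniquely ergodic chain recurrence class without positive exponents is either a sink or has a meager basin.
\end{cor}

\begin{proof}
The points of its basin are Birkhoff regular and violate item (3).
\end{proof}

\subsection{Idea of the proof}

We adapt the strategy used by Potrie and Sambarino \cite{PS} for homoclinic classes with interior. They observe that the interior persists under perturbation. Hence no periodic orbit meeting it can be weak, since composing its derivatives with small homotheties would create a sink there. They then combine Liao's lemma with Lyapunov stability to obtain uniform expansion.

Here the persistent object is the statistical behavior of a generic point $x$. First, we show that persistence leaves room for only one minimal set $K$ in $\omega(x)$. A Lyapunov stable class with a uniformly expanding bundle has at least two. Liao's lemma then gives item (2) of Theorem \ref{birkhoff}.

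Next, we perturb so that $x$ converges to a periodic orbit near $K$. This is the longest step, since the class has no periodic orbits to start from. By persistence the new orbit is distributed almost like $\mu$. If $\mu$ had no positive exponent on average, the orbit would be weak, and the homotheties would produce a sink attracting $x$.

Finally, if the exponents of $x$ exist, they persist as well. This forces a dominated bundle on which all the exponents of $\mu$ agree, which is incompatible with items (2) and (3).

\section{Preliminary results}

This section collects the known results that we use. We regard $M$ as a submanifold of a Euclidean space, and measure all distances, including $C^1$ distances, there.

\begin{teo}[\cite{BC,MP}]\label{generic}
For $f$ in a residual subset of $\Diff$:
\begin{itemize}
\item[a1)] All periodic points are hyperbolic, and they are dense in the chain recurrent set.
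\item[a2)] Every homoclinic class is a chain recurrence class.
\item[a3)] For $x$ in a residual subset of $M$, the set $\omega(x)$ is a Lyapunov stable chain recurrence class.
\end{itemize}
\end{teo}

The next statement is Proposition 3 of \cite{Wa}, applied to the closure of the forward orbit of $x$.

\begin{teo}[Wang]\label{wang}
Suppose that all periodic points of $f$ are hyperbolic, and let $K\subset\omega(x)$ be a non empty compact invariant set. Then there are diffeomorphisms $h$ arbitrarily $C^1$ close to $f$ such that $h=f$ on $K$ and $\omega(x,h)\subset K$.
\end{teo}

Liao's selecting lemma produces periodic points whose invariant manifolds have uniform size. We need the following consequence of it, see \cite{L,W}.

\begin{teo}[Liao]\label{liao}
Let $\Lambda$ be a compact invariant set with a dominated splitting $E\oplus F$. Suppose there are $m\ge1$ and $\lambda<1$ such that every non empty compact invariant subset of $\Lambda$ contains a point $z$ with
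\[ \prod_{j=0}^{n-1}\|Df^{-m}|_{F(f^{-jm}(z))}\|\le\lambda^n\qquad\forall n\ge1. \]
Then $F$ is uniformly expanding, or $\Lambda$ meets a homoclinic class.
\end{teo}

By Pliss' lemma, the hypothesis holds when $\Lambda$ has only one minimal set and this set carries an ergodic measure whose exponents along $F$ are all positive. If $E=0$, such a measure is supported on a source.

Let $\sigma_1\ge\sigma_2\ge\cdots$ denote the singular values of a linear map.

\begin{teo}[\cite{BG}]\label{bg}
Let $V$ be a continuous invariant bundle over a compact invariant set. If $\sigma_{k+1}(Df^n|_{V(z)})/\sigma_k(Df^n|_{V(z)})$ decays exponentially with $n$, uniformly in $z$, then $V$ has a dominated splitting whose dominating bundle has dimension $k$.
\end{teo}

Given linear isomorphisms $A_0,A_1,\dots$ and $0<\delta<1/2$, a \emph{$\delta$-chain} is a sequence of non zero vectors such that
\[ |w_{i+1}-A_iw_i|\le\delta|A_iw_i|. \]
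It is an orbit of maps $B_i$ with $\|B_i-A_i\|\le\delta\|A_i\|$. Unless we say otherwise, the $A_i$ are the derivatives of $f$ along an orbit. The following lemma goes back to Ma\~n\'e. It is Proposition 7.1 of \cite{BV}, applied in the plane spanned by $u$ and $v$.

\begin{lema}\label{swap}
Given $\delta>0$ and a bound on the norms $\|A_i^{\pm1}\|$, there is $m\geq 1$ with the following property. Put $A=A_{m-1}\cdots A_0$. If $u,v$ are non zero and $|Au|/|u|\le2|Av|/|v|$, then some $\delta$-chain of length $m$ goes from $u$ to a multiple of $Av$.
\end{lema}

Finally, the usual cut-off argument proves this form of Franks' lemma \cite{F}.

\begin{lema}\label{franks}
Given $f$, there is $C_f$ such that for every small $\delta$ there is $r_*>0$ with the following property. Let $h$ be $\delta$-close to $f$. Consider finitely many pairwise disjoint balls $B(q_t,2r_t)$ with $r_t\le r_*$, points $q_t'$ with $|h(q_t)-q_t'|\le\delta r_t$, and linear maps $B_t:T_{q_t}M\to T_{q'_t}M$ which are $\delta$-close to $Df(q_t)$. Then there is a diffeomorphism $g$, $C_f\delta$-close to $f$, which equals $h$ outside these balls and equals $\exp_{q_t'}\circ B_t\circ\exp_{q_t}^{-1}$ on $B(q_t,r_t)$.
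\end{lema}

In particular, small changes of the derivative along a finite piece of a non periodic orbit are realized by diffeomorphisms close to $f$ which keep that piece.

\section{Proof of the main theorem}

Fix a distance for the weak-$*$ topology on probability measures.

\begin{lema}\label{persist}
For $(f,x)$ in a residual subset $\mathcal G$ of $\Diff\times M$ the following hold.
\begin{itemize}
\item[(a)] If $x$ is in the basin of no sink of $f$, the same is true for all $(g,y)$ near $(f,x)$.
\item[(b)] If $e_n(f,x)\to\mu$ and $\eta>0$, there are $n_0$ and a neighborhood of $(f,x)$ on which $\operatorname{dist}(e_n(g,y),\mu)\le\eta$ for all $n\ge n_0$.
\item[(c)] If $L_k(f,x)$ exists and $\eta>0$, there are $n_0$ and a neighborhood of $(f,x)$ on which $|\frac1n\log\|\wedge^kDg^n(y)\|-L_k(f,x)|\le\eta$ for all $n\ge n_0$.
\end{itemize}
\end{lema}

\begin{proof}
The pairs $(g,y)$ with $y$ in the basin of a sink form an open set. Given $n_0$ and a closed ball $B$ of measures, the set
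\[ \{(g,y):\ e_n(g,y)\in B\ \ \forall n\ge n_0\} \]
is closed. So are the analogous sets defined by $\frac1n\log\|\wedge^kDg^n(y)\|$ and a closed interval. Use countably many balls and intervals whose interiors form bases, and let $\mathcal G$ be the complement of the boundaries of all these sets. Each boundary is nowhere dense. A pair of $\mathcal G$ lying in one of the closed sets, or outside the open one, is an interior point of that set or of that complement.
\end{proof}

Let $\mathcal R$ consist of the diffeomorphisms satisfying Theorem \ref{generic} for which $\{x:(f,x)\in\mathcal G\}$ is residual. It is residual by the Kuratowski--Ulam theorem. Let $X_f$ consist of the points $x$ which satisfy a3), are not in the boundary of the chain recurrent set, and have $(f,x)\in\mathcal G$.

From now on we fix $f\in\mathcal R$ and a point $x\in X_f$ which is in the basin of no sink and satisfies $e_n(f,x)\to\mu$. We put $\Lambda=\omega(x)$.

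\begin{lema}\label{unique}
The class $\Lambda$ is aperiodic, $K=\operatorname{supp}\mu$ is its only minimal set, and $x\notin\Lambda$.
\end{lema}

\begin{proof}
Let $K'\subset\Lambda$ be minimal, and take $h$ from Theorem \ref{wang}. Every limit of $e_n(h,x)$ is supported on $K'$. By Lemma \ref{persist}(b), these limits approach $\mu$ as $h$ approaches $f$. Hence $\mu(K')=1$, and so $K'=\operatorname{supp}\mu$.

Suppose that $\Lambda$ contains a periodic orbit. By a2) it is the homoclinic class of that orbit. Having only one minimal set, it reduces to the orbit. A Lyapunov stable hyperbolic periodic orbit is a sink, against our assumption.

If $x\in\Lambda$, then $x$ is interior to the chain recurrent set. A connected neighborhood of $x$ in that set lies in one class, namely $\Lambda$, and contains periodic points by a1). This is again impossible.
\end{proof}

\begin{lema}\label{noexp}
Let $E\oplus F$ be a dominated splitting over $\Lambda$. Then every ergodic measure on $K$ has a non positive exponent along $F$.
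\end{lema}

\begin{proof}
Suppose not. Then $E\neq0$, since $K$ is not a source. By a2), $\Lambda$ meets no homoclinic class, so Theorem \ref{liao} shows that $F$ is uniformly expanding. Each $y\in\Lambda$ therefore has a strong unstable manifold tangent to $F$ \cite{HPS}, and Lyapunov stability places it inside $\Lambda$. Let $W_r(y)$ be its closed disc of radius $r$ centered at $y$.

Take $n$ such that $f^n(W_r(y))\supset W_{10r}(f^n(y))$ for all $y\in\Lambda$ and all small $r$. Pick $z\in K$ and set $Z=\{z,f^{-1}(z),\dots,f^{-n+1}(z)\}$. Choose $r$ so small that the points of $Z$ are $100r$ apart, and that every $W_{10r}(y)$ contains two discs of radius $r$ at distance at least $5r$ from each other. One of these two discs is at distance at least $2r$ from $Z$.

Iterating this choice, we find $y\in\Lambda$ such that $f^{jn}(y)$ stays $2r$ away from $Z$ for all $j\ge1$. Then $z\notin\omega(y)$, so $\omega(y)$ contains a minimal set other than $K$. This contradicts Lemma \ref{unique}.
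\end{proof}

This proves items (1) and (2) of Theorem \ref{birkhoff}. We now prepare the proof of item (3). From here to the end of Proposition \ref{capture}, $T_KM=E\oplus F$ is the dominated splitting over $K$ in which $F$ has no further dominated splitting, and we assume:
\begin{equation}\label{weak}
\text{every ergodic measure on $K$ has a non positive exponent along $F$.}
\end{equation}
By domination all exponents along $E$ are then negative, so $E$ is uniformly contracting. We fix a small $\delta>0$ and put $D=2\max\|Df^{\pm1}\|$. Each step of a $\delta$-chain changes norms by a factor between $D^{-1}$ and $D$.

The first lemma is close in spirit to \cite{Bo}.

\begin{lema}\label{control}
There is $m_0$ such that, for every $z\in K$, any line of $F(z)$ is joined to any line of $F(f^{m_0}(z))$ by a $\delta$-chain in $F$ of length $m_0$.
\end{lema}

\begin{proof}
Otherwise, for arbitrarily large $n$ there are $z\in K$ and a line in $F(z)$ with the following property. If $R_t$ denotes the set of vectors reached from that line at time $t$ by $\delta$-chains in $F$, then $R_n$ misses some line.

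Let $k(t)$ be the largest dimension of a subspace contained in $R_t\cup\{0\}$. It is non decreasing, and $1\le k(t)<\dim F$ for $t\le n$. So it has a constant value $k$ on an interval $[a,b]$ of length at least $n/d-1$. Take a $k$-dimensional subspace $P_a\subset R_a\cup\{0\}$, and let $P_t$ be its iterates.

As $k(b)=k$, every non zero class of $F/P_b$ has a representative $v_b\notin R_b$. Its preimages satisfy $v_t\notin R_t$. This has two consequences. First, $\operatorname{dist}(v_t,P_t)\ge\frac\delta2|v_t|$ for $a<t\le b$. Second, no $\delta$-chain goes from $P_t$ to a multiple of $v_{t+m}$, where $m$ is given by Lemma \ref{swap} and $a\le t\le b-m$. Hence, during those $m$ steps, every vector of $P_t$ grows at least twice as much as $v_t$.

It follows that for $a<t<t+l\le b$ the map induced by $Df^l$ on $F/P_t$ has norm at most $C2^{-l/m}\m(Df^l|_{P_t})$, with $C$ independent of $n$. Thus
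\[ \sigma_{k+1}(Df^l|_F)\le C2^{-l/m}\sigma_k(Df^l|_F)\qquad\text{at } f^t(z). \]
Let $n\to\infty$ along a sequence for which $k$ is constant. By minimality the points $f^t(z)$ with $a<t<(a+b)/2$ become dense in $K$. So the inequality holds on all of $K$, for every $l$. Theorem \ref{bg} now splits $F$, a contradiction.
\end{proof}

\begin{lema}\label{steer}
There are $C_0\ge1$, $\gamma<1$, $k_0\geq 1$ and a continuous function $\varphi:K\to[D^{-1},\infty)$ such that the products $\alpha_k(z)=\prod_{i=0}^{k-1}\varphi(f^i(z))$ satisfy:
\begin{itemize}
\item[(i)] $\alpha_k(z)\le C_0\gamma^k$;
\item[(ii)] $\alpha_k(z)\le C_0\,\m(Df^k|_{F(z)})$;
\item[(iii)] if $k\ge k_0$, any non zero $w_0\in T_zM$ starts a $\delta$-chain which ends in any prescribed line of $F(f^k(z))$ and has $|w_k|\le C_0\gamma^k\alpha_k(z)|w_0|$.
\end{itemize}
\end{lema}

\begin{proof}
Put $c_n(z)=\m(Df^n|_{F(z)})$. Starting from $w\in F(z)$, use $m_0$ steps to reach the direction of $F$ least expanded by the next $n-m_0$ iterates. Then multiply by $1-\delta$ at each of those iterates. The norm is multiplied in total by at most $D^{2m_0}(1-\delta)^{n-m_0}c_n(z)$. Fix $n$ so large that this is at most $(1-\delta)^{n/2}c_n(z)$. Define
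\[ \varphi=(1-\delta)^{1/4}c_n^{1/n},\qquad\gamma=(1-\delta)^{1/5}. \]

The sequence $c_k$ is supermultiplicative, so \eqref{weak} gives $\int\log c_n\,d\nu\le0$ for every invariant probability $\nu$ on $K$. Hence $\int\log\varphi\,d\nu<\log\gamma$ for all $\nu$, which gives (i).

There are $n$ ways of cutting a long orbit segment into consecutive blocks of length $n$, apart from bounded pieces at its ends. For each of them, form the product of $c_n$ over the initial points of the blocks. Up to a bounded factor, the geometric mean of these $n$ products is $\prod_{i<k}c_n(f^i(z))^{1/n}$. Each product is at most a constant times $c_k(z)$. This gives (ii).

For (iii), we first bring $w_0$ into $F$ in a bounded number of steps. One step creates a component along $F$ of relative size at least $\delta/2$. We wait until, by domination, the component along $E$ has relative size less than $\delta$, and remove it. Next we apply the construction above on each block of the cutting with the smallest product. We use the last $m_0$ steps to reach the prescribed line. The total factor is at most a constant times $(1-\delta)^{k/4}\alpha_k(z)$.
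\end{proof}

The next lemma plays the role of the algebraic lemma in Pugh's closing lemma \cite{Pu}. The minimization of a determinant in its proof is the device used to put vectors in isotropic position, as in \cite{Fo}.

\begin{lema}\label{weights}
For every $\kappa>0$ there are $N\ge1$ and a continuous $G:K\to(0,\infty)$ such that:
\begin{itemize}
\item[(a)] $G(f^k(z))\ge\alpha_k(z)G(z)$ for all $k\ge0$;
\item[(b)] every $v\in T_yM$ with $y\in K$ and $|v|\le G(y)$ can be written as
\[ v=\sum_{|j|\le N}Df^{-j}v_j,\qquad v_j\in T_{f^j(y)}M,\quad|v_j|\le\kappa\,G(f^j(y)). \]
\end{itemize}
\end{lema}

\begin{proof}
Fix a large $n$ and put $\beta=2d/n$. For $z\in K$ let $T_j=Df^j|_{F(z)}$ and $Q_j=(T_j^*T_j)^{-1}$. We look for positive numbers $c_0,\dots,c_{n-1}$ such that, as quadratic forms on $F(z)$,
\begin{equation}\label{lever}
c_jQ_j<\beta S\quad(0\le j<n),\qquad\text{where } S=\sum_{j=0}^{n-1}c_jQ_j.
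\end{equation}
On the set $\prod c_j=1$, the function $\det S$ tends to infinity with $\max c_j$, so it has a minimum. At the minimum the $n$ numbers $c_j\operatorname{tr}(S^{-1}Q_j)$ are equal. Their sum is $\dim F$, and \eqref{lever} follows. Condition \eqref{lever} is open in $(z,c)$ and convex in $c$. A partition of unity therefore gives solutions $c_j(z)$ which are continuous in $z$.

Define
\[ G(y)=\sup\Big\{\alpha_l(f^k(z))\sqrt{c_k(z)}\ :\ 0\le k<n,\ l\ge0,\ f^{k+l}(z)=y\Big\}. \]
By Lemma \ref{steer}(i) only a bounded range of $l$ matters, so $G$ is continuous. Item (a) is immediate, and $G(f^j(z))\ge\sqrt{c_j(z)}$ for $0\le j<n$.

Let $z,k,l$ realize the supremum at $y$. By Lemma \ref{steer}(ii) and \eqref{lever},
\[ G(y)^2Q_{k+l}\le C_0^2\,c_kQ_k\le C_0^2\beta S. \]
Take $v\in F(y)$ with $|v|\le G(y)$, and put $\xi=S^{-1}T_{k+l}^{-1}v$. Then
\[ \langle S\xi,\xi\rangle=\langle v,(T_{k+l}^*)^{-1}\xi\rangle\le G(y)\langle Q_{k+l}\xi,\xi\rangle^{1/2}\le C_0\sqrt\beta\,\langle S\xi,\xi\rangle^{1/2}, \]
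so $\langle S\xi,\xi\rangle\le C_0^2\beta$. The vectors $u_j=c_j(T_j^*)^{-1}\xi\in F(f^j(z))$ satisfy $\sum_jT_j^{-1}u_j=T_{k+l}^{-1}v$ and
\[ |u_j|^2=c_j^2\langle Q_j\xi,\xi\rangle\le c_j\beta\langle S\xi,\xi\rangle\le C_0^2\beta^2G(f^j(z))^2. \]
This is the required decomposition for vectors of $F$, with constant $C_0\beta$, which is as small as we like.

A vector $v\in E(y)$ is represented by the single term $v_N=Df^Nv$. This is small enough for large $N$, since $E$ is uniformly contracting and $G$ is bounded below. The projections onto $E$ and $F$ are bounded, so (b) follows.
\end{proof}

We can now create the periodic orbit. Making a given point converge to a periodic orbit is the problem studied in \cite{Y} far from tangencies. We treat only the case that we need.

\begin{prop}\label{capture}
Assume \eqref{weak}. There is $C$, depending only on $f$, such that for all small $\delta>0$ and $s\geq0$ there are diffeomorphisms $g_0$ and $g_s$, with a common periodic orbit $\mathcal O$, satisfying:
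\begin{itemize}
\item their $C^1$ distances to $f$ are at most $C\delta$ and $C(\delta+s)$ respectively;
\item $\omega(x,g_0)=\omega(x,g_s)=\mathcal O$;
\item $Dg_s=e^{-s}Dg_0$ along $\mathcal O$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Choice of constants.} Take $k_1\ge k_0$ with $C_0^2\gamma^{k_1}\le1/4$, and set
\[ \theta=D^{-2k_1}/200,\qquad\kappa=\delta\theta. \]
Lemma \ref{weights} gives $G$ and $N$. Extend $G$ to a positive continuous function on $M$. Theorem \ref{wang} gives $h$ with $h=f$ on $K$ and $\omega(x,h)\subset K$, at a distance $\delta_1\le\delta$ from $f$. We take $\delta_1$ very small in terms of all the previous choices. Put $y_l=h^l(x)$. As $x\notin K$, these points are distinct, lie outside $K$ and accumulate only on $K$.

We shall let an integer $T$ tend to infinity, and $o(1)$ refers to this limit. We move vectors between tangent spaces at $o(1)$-close points by orthogonal projection. We also treat the difference of two close points as a tangent vector, and write $y+v$ for $\exp_y(v)$. These conventions produce relative errors $o(1)$. Since $K$ is compact and has no periodic points, any fixed number of consecutive iterates of a point of $K$ are uniformly far from each other.

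\medskip
\emph{A very close return.} Let
\[ \rho=\min\big\{|y_l-y_{l'}|/G(y_l)\ :\ l\ne l',\ 0\le l,l'\le T\big\}, \]
and let $i<j$ be the indices of a pair realizing the minimum. Then $\rho\to0$. We have $i\to\infty$, because each $y_l$ is isolated in the orbit. We have $j-i\to\infty$, because $K$ has no periodic points. Let $\zeta\in K$ be a point closest to $y_i$. For each fixed $n\in\mathbb Z$, both $y_{i+n}$ and $y_{j+n}$ are $o(1)$-close to $f^n(\zeta)$.

By Lemma \ref{weights}(b), we can write
\[ y_j-y_i=\sum_{|n|\le N}Df^{-n}v_n,\qquad|v_n|\le2\kappa\rho\,G(f^n(\zeta)). \]
Define $z_{-N}=y_{j-N}$ and $z_{n+1}=h(z_n-v_n)$ for $|n|\le N$. All the differences $z_n-y_{i+n}$ are $O(\rho)$. If $h$ is replaced by the derivative of $f$ along the orbit of $\zeta$, the last of them vanishes. Hence
\[ |z_{N+1}-y_{i+N+1}|\le(C'\delta_1+o(1))\rho<\theta\rho\,G(y_{i+N+1}), \]
where $C'$ does not depend on $h$ or $T$, and the last inequality comes from the choice of $\delta_1$.

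So there is a first index $n_*\le N+1$ such that $|z_{n_*}-y_a|\le\theta\rho\,G(y_a)$ for some $a<j-N$. The definition of $\rho$ gives $n_*>-N$. Rename the sequence
\[ y_0,\dots,y_{j-N},z_{-N+1},\dots,z_{n_*} \]
as $p_0,\dots,p_b$, and put $\zeta'=f^{n_*}(\zeta)$. For large $T$ we have:
\begin{itemize}
\item[(P1)] $|p_l-p_{l'}|\ge\frac12\theta\rho\,G(p_l)$ for distinct $l,l'<b$.
\item[(P2)] $|h(p_l)-p_{l+1}|\le3D\kappa\rho\,G(p_l)$ for $l<b$, and $h(p_l)=p_{l+1}$ for $l<j-N$.
\item[(P3)] $0<|p_b-p_a|\le\theta\rho\,G(p_a)$.
\item[(P4)] For each fixed $t\ge0$ we have $a+t<j-N$. Moreover, $p_{a+t}$ is $o(1)$-close to $f^t(\zeta')$ and at distance at least $\rho\,G(p_{a+t})$ from every other $p_l$ with $l<b$.
\end{itemize}
Indeed, (P1) follows from the definitions of $\rho$ and $n_*$, since the points $z_n$ are far from each other and $G$ is uniformly continuous. Property (P2) holds by construction. If $p_b=p_a$, then $y_{a-1}=z_{n_*-1}-v_{n_*-1}$, against the choice of $n_*$; this gives (P3). For (P4), note that $y_{a+t}$ is close to $f^{n_*+t}(\zeta)$. It is therefore far from all the points $z_n$ with $-N\le n<n_*$, including $z_{-N}=y_{j-N}$. Its distance to the other $y_l$ is controlled by the definition of $\rho$.

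In particular $\tau=b-a$ tends to infinity. Also $a\to\infty$, so $p_a,\dots,p_b$ are all $o(1)$-close to $K$.

\medskip
\emph{The periodic orbit.} Start from $w_0=p_b-p_a$, and concatenate chains of length $k_1$ given by Lemma \ref{steer}(iii) along the orbit of $\zeta'$. Consider the ratio $|w_t|/G(f^t(\zeta'))$. By Lemma \ref{weights}(a), it is divided by at least $4$ over each block, and grows by a factor at most $D^{2k_1}$ inside a block. Therefore
\[ |w_t|\le\frac{\rho\,G(f^t(\zeta'))}{100}\qquad\forall t\ge0. \]
Moreover, there is a positive multiple $t_1$ of $k_1$, independent of $T$, such that
\begin{equation}\label{small}
|w_{t_1}|\le\frac{\delta\theta\rho\,\min G}{100\,D^{3k_1}},\qquad w_{t_1}\in F.
\end{equation}

Define points $q_t$ and radii $r_t$, indexed by $t$ modulo $\tau$, as follows:
\[
\begin{array}{lll}
q_t=p_{a+t}+w_t,&r_t=|w_t|/10,&\text{if } 0\le t<t_1;\\[2pt]
q_t=p_{a+t}+w_t,&r_t=|w_t|/\delta,&\text{if } t=t_1;\\[2pt]
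q_t=p_{a+t},&r_t=\theta\rho\,G(q_t)/10,&\text{if } t_1<t<\tau.
\end{array}
\]
Here $q_0$ is understood to be exactly $p_b$. For $t\le t_1$, the ball $B(q_t,2r_t)$ lies in $B(p_{a+t},\rho\,G(p_{a+t})/20)$. For $t<t_1$ it does not contain $p_{a+t}$. Together with (P1) and (P4), this shows that the balls $B(q_t,2r_t)$ are pairwise disjoint and contain none of the points $p_0,\dots,p_{a+t_1-1}$. Furthermore,
\[ |h(q_t)-q_{t+1}|\le30D\delta\,r_t\qquad\forall t. \]
For $t<t_1$ this is the chain condition. For $t=t_1$ it follows from the choice of $r_{t_1}$. For the remaining $t$ it is (P2).

\medskip
\emph{A contracted direction.} Write $p_{a+t_1}=\exp_{q_{t_1}}(u_0)$. The vector $u_0$ equals $-w_{t_1}$ up to a relative error $o(1)$, so its direction is $o(1)$-close to $F$.

Cut the cycle $q_{t_1},\dots,q_{t_1+\tau}$ into blocks with lengths between $k_1$ and $2k_1$. Each block is $o(1)$-close to a piece of orbit in $K$. Apply Lemma \ref{steer}(iii) successively on these pieces, starting with $u_0$. In the last one, prescribe a line of $F$ which is $o(1)$-close to $\mathbb Ru_0$. By Lemma \ref{steer}(i) and the choice of $k_1$, each block divides the norm by at least $4$. After corrections of relative size $o(1)$, we obtain vectors $u_t\in T_{q_{t_1+t}}M$ with
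\[ |u_t|\le D^{3k_1}2^{-\lfloor t/(2k_1)\rfloor}|u_0|\quad(0\le t\le\tau),\qquad u_\tau=c\,u_0,\quad|c|\le\tfrac12. \]
We also obtain linear maps $B_t:T_{q_t}M\to T_{q_{t+1}}M$, which are $2D\delta$-close to $Df(q_t)$ and satisfy $B_{t_1+t}u_t=u_{t+1}$.

We claim that $|u_t|<r_{t_1+t}$ for $0\le t<\tau$. For $t=0$ this is clear, and for $0<t<\tau-t_1$ it follows from \eqref{small}. For $t\ge\tau-t_1$ the radius is at least $D^{-t_1}|w_{t_1}|/10$, while $|u_t|=o(|w_{t_1}|)$ because $\tau\to\infty$. This proves the claim.

\medskip
\emph{The perturbation.} Fix $T$ large. Apply Lemma \ref{franks} to $h$ with $q_t'=q_{t+1}$, once with the maps $B_t$ and once with the maps $e^{-s}B_t$. We get $g_0$ and $g_s$, both having $\mathcal O=\{q_t\}$ as a periodic orbit, at the required distances from $f$.

For both maps the orbit of $x$ begins with $p_0,\dots,p_{a+t_1}$. By the claim, it then stays in the balls $B(q_t,r_t)$, where the dynamics is linear. Each turn around $\mathcal O$ multiplies its displacement by $c$, respectively by $e^{-s\tau}c$. So it converges to $\mathcal O$.
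\end{proof}

\begin{proof}[Proof of Theorem \ref{birkhoff}]
Only item (3) remains. Suppose that $\int\lambda_1\,d\mu\le0$. Then some ergodic component of $\mu$ has no positive exponent, so the last bundle $F$ of the finest dominated splitting over $K$ is not uniformly expanding. Since $K$ meets no homoclinic class, Theorem \ref{liao} applied to $K$ gives \eqref{weak}.

By Lemma \ref{persist}(a), there is a small $s>0$ such that $x$ is in the basin of no sink for any diffeomorphism within $2Cs$ of $f$. Choose $n$ with $\frac1n\int\log\|Df^n\|\,d\mu<s$. Apply Proposition \ref{capture} with $\delta\le s$.

The measures $e_l(g_0,x)$ converge to the invariant probability $\nu$ on $\mathcal O$. By Lemma \ref{persist}(b), $\nu$ approaches $\mu$ as $\delta\to0$. So for small $\delta$ we have $\frac1n\int\log\|Dg_0^n\|\,d\nu<s$, and all the exponents of $\mathcal O$ for $g_0$ are smaller than $s$. Then $\mathcal O$ is a sink of $g_s$ which attracts $x$. This contradicts the choice of $s$.
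\end{proof}

It remains to use the exponents of $x$. The two perturbations in the next lemma are due to Millionshchikov \cite{Mi} and to Bochi and Viana \cite{BV}, respectively.

\begin{lema}\label{exponents}
Suppose that $x$ is also Lyapunov regular. Define $\chi_1\ge\dots\ge\chi_d$ by $L_l(f,x)=\chi_1+\dots+\chi_l$, and let $k$ be the multiplicity of $\chi_1$. Then $\lambda_1=\dots=\lambda_k$ at $\mu$-almost every point, and $\Lambda$ has a dominated splitting $E\oplus F$ with $\dim F=k$.
\end{lema}

\begin{proof}
The point $x$ is not periodic. So Lemmas \ref{franks} and \ref{persist}(c) give, for each $\eta>0$, numbers $\delta>0$ and $n_0$ with the following property.
\begin{itemize}
\item[($*$)] Let $n\ge n_0$, and let $B$ be a product of $n$ maps which are $D\delta$-close to $Df(x),\dots,Df(f^{n-1}(x))$. Then $\frac1n\log\|\wedge^lB\|$ is within $\eta$ of $L_l(f,x)$ for every $l$.
\end{itemize}

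Fix $N$ and cut the orbit of $x$ into blocks of length $N$. At the start of each block, let $w$ be the current vector and let $u$ be a unit vector realizing $\|Df^N\|$. For one choice of sign,
\[ \big|Df^N(w\pm\delta|w|u)\big|\ge\delta\,\|Df^N\|\,|w|. \]
These choices define a $\delta$-chain. Apply ($*$) to it and average over the $N$ possible cuttings. We get
\[ \chi_1+\eta\ \ge\ \frac{\log\delta}N+\frac1N\int\log\|Df^N\|\,d\mu. \]
Letting $N\to\infty$ and then $\eta\to0$ gives $\chi_1\ge\int\lambda_1\,d\mu$. On the other hand, submultiplicativity and the same averaging give $L_k(f,x)\le\frac1N\int\log\|\wedge^kDf^N\|\,d\mu$ for every $N$. Hence
\[ k\int\lambda_1\,d\mu\ \le\ k\chi_1\ =\ L_k(f,x)\ \le\ \int(\lambda_1+\dots+\lambda_k)\,d\mu, \]
and the first assertion follows.

The second assertion is trivial if $k=d$. Suppose that $k<d$ and put $\Delta=\chi_1-\chi_{k+1}>0$. Take $\delta$ from ($*$) for $\eta=\Delta/4$, and then $m$ from Lemma \ref{swap}. By the deterministic form of Oseledets' theorem \cite{R}, there is a basis $u_1,\dots,u_d$ of $T_xM$ with $|Df^nu_i|=e^{n\chi_i+o(n)}$. Since $|\det Df^n(x)|=e^{n\sum\chi_i+o(n)}$, the unit vectors in the directions $Df^nu_i$ span a volume $e^{o(n)}$. Let $F_n$ be spanned by the first $k$ of these vectors and $E_n$ by the others. Then $A=Df^n(f^{n+m}(x))$ satisfies
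\[ \|A\|\le e^{n\chi_1+o(n)},\qquad\|A|_{E_{n+m}}\|\le e^{n\chi_{k+1}+o(n)}. \]

We claim that for large $n$ no $\delta$-chain of length $m$ goes from $F_n$ to $E_{n+m}$. Suppose that one does. Let $B'$ be the product of the $m$ perturbed maps which realize it, and put $B=A\,B'\,Df^n(x)$. We estimate $\wedge^kB$ on the exterior products of the basis vectors.

If such a product involves some $u_i$ with $i>k$, its image under $\wedge^kDf^n(x)$ has norm at most $e^{n(k\chi_1-\Delta)+o(n)}$. For $u_1\wedge\dots\wedge u_k$, the space $B'F_n$ contains a non zero vector of $E_{n+m}$, so $A$ multiplies its volume by at most $e^{n(k\chi_1-\Delta)+o(n)}$. In both cases the other long factor contributes at most $e^{nk\chi_1+o(n)}$. Thus
\[ \frac1{2n+m}\log\|\wedge^kB\|\le L_k(f,x)-\frac\Delta2+o(1), \]
which contradicts ($*$) and proves the claim.

By Lemma \ref{swap}, we get $\|Df^m|_{E_n}\|\le\frac12\m(Df^m|_{F_n})$ for all large $n$. So there is $C''$ such that $\sigma_{k+1}(Df^l)\le C''2^{-l/m}\sigma_k(Df^l)$ at $f^n(x)$, for all large $n$ and all $l$. By continuity the same holds on $\Lambda$, and Theorem \ref{bg} gives the splitting.
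\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{main}]
A point in the basin of a sink is regular, with the averages and the exponents of the sink. Conversely, suppose that $x\in X_f$ is regular and lies in the basin of no sink. Let $E\oplus F$ be given by Lemma \ref{exponents}. The exponents along $F$ are the $k$ largest ones, so they all equal $\lambda_1$ at $\mu$-almost every point. By item (3) of Theorem \ref{birkhoff}, they are all positive for some ergodic component of $\mu$. This contradicts item (2).
\end{proof}

\end{document}
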